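\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{frontmatter}

\title{The complex phase map in a hyperk\"ahler manifold:\\
two short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the three main theorems of Qiu and Sun on the complex phase map.
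First, we show by one exterior differentiation that a hyper-Lagrangian
submanifold of dimension at least four is complex Lagrangian. Second, we give
a short self-contained proof that a proper self-shrinking surface in $\R^4$
is a plane if its phase omits a closed half great circle. Their third theorem
excludes Type I singularities of the mean curvature flow when the initial
phase omits such a half circle. We show that this statement is false, and we
prove a corrected version.
\end{abstract}

\begin{keyword}
complex phase map\sep hyper-Lagrangian\sep self-shrinker\sep
mean curvature flow\sep Type I singularity

\MSC[2020] 53E10, 53C24, 53C26
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\Sigma$ be a closed manifold and $M$ a complete Riemannian manifold. A
family of immersions $F:\Sigma\times[0,T)\to M$, with images $\Sigma_t$, is a
mean curvature flow (MCF) if
\begin{align*}
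\frac{\partial F}{\partial t}=\bH,
\end{align*}
where $\bH$ is the trace of the second fundamental form $\bB$. When the
maximal time $T$ is finite, $\abs{\bB}$ is unbounded. The singularity is of
\emph{Type I} if $(T-t)\abs{\bB}^2$ stays bounded. Huisken \cite{Hui90} showed
that such singularities are modelled on \emph{self-shrinkers}, the immersions
$X$ into Euclidean space with $\bH=-\frac12X^{\bot}$. Type I singularities
were excluded for symplectic surfaces by Chen-Li \cite{CheLi01} and Wang
\cite{Wan01}, and for Lagrangians of zero Maslov class by Neves \cite{Nev07}.

For hyperk\"ahler $M$, Leung-Wan \cite{LeuWan07} studied these questions
through hyper-Lagrangian submanifolds and their complex phase map $J$, which
takes values in $\mathbb{S}^2$. Qiu-Sun \cite{QiuSun19} stated three main
theorems about this map. We give simpler proofs of the first two at full
strength. The third is false as stated, and we correct it.

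\begin{theorem}[{\cite[Theorem 1.1]{QiuSun19}}]\label{thm:lag}
If $n>1$, then a hyper-Lagrangian submanifold $L^{2n}$ of a hyperk\"ahler
manifold $M^{4n}$ has constant phase, that is, $L$ is complex Lagrangian.
\end{theorem}

The original proof shows that $L$ is K\"ahler, derives identities between
$\bB$ and $\dif J$, and compares two of their traces. Ours uses neither $\bB$
nor a connection. It reduces the theorem to the classical fact that two
pointwise proportional symplectic forms in dimension at least four have
constant ratio (cf.\ \cite{Lee43}). Related results in quaternionic K\"ahler
manifolds are due to Alekseevsky-Marchiafava \cite{AleMar01}.

When $n=1$, every oriented surface has a phase map. Put
\begin{align*}
\overline{\mathbb{S}}^1_+=\{x\in\mathbb{S}^2: x_1=0,\ x_2\geq0\},\qquad
\V=\mathbb{S}^2\setminus\overline{\mathbb{S}}^1_+.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{QiuSun19}}]\label{thm:rigid}
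A complete, properly immersed self-shrinking surface $X:\Sigma\to\R^4$ with
$J(\Sigma)\subset\V$ is a plane.
\end{theorem}

The proof in \cite{QiuSun19} obtains the tension field of $J$ from a formula
for $\partial J$. It then proceeds as Ding-Xin-Yang \cite{DinXinYan16} did for
hypersurfaces. It uses the Hessian of the longitude on the sphere
\cite{JosXinYan12}, the finiteness of the Gaussian area
\cite{DinXin13,CheZho13}, and a separate rigidity theorem for hemispheres. We
keep the idea of \cite{DinXinYan16} that the longitude solves an equation in
divergence form, but we need none of these other ingredients. Two
differentiations show that the components of $J$ solve a common linear
equation, whose potential we never compute. One Liouville lemma, applied
twice, then makes $J$ constant, and its cut-off function is chosen so that no
area growth estimate is required.

Theorem 1.3 of \cite{QiuSun19} asserts that the MCF of a closed surface in a
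hyperk\"ahler $4$-manifold has no Type I singularity if
$J(\Sigma_0)\subset\V$. The following counterexample does not seem to have
been noticed.

\begin{theorem}\label{thm:counter}
A flat hyperk\"ahler $4$-torus contains an embedded torus $\Sigma_0$ with
$J(\Sigma_0)\subset\V$ whose MCF develops a Type I singularity.
\end{theorem}

The step that fails is the claim that $J(\Sigma_t)$ stays in a fixed compact
subset of $\V$. The conclusion is true when this is assumed, even along a
single sequence of times.

\begin{theorem}\label{thm:sing}
Let $\Sigma_t$, $0\leq t<T<\infty$, be a MCF of a closed oriented surface in a
complete hyperk\"ahler $4$-manifold. If $J(\Sigma_{t_k})\subset K$ for some
compact set $K\subset\V$ and some times $t_k\to T$, then there is no Type I
singularity at $T$.
\end{theorem}

This still yields the symplectic and Lagrangian consequences drawn in
\cite{QiuSun19} (Corollary \ref{cor:initial}).

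\vspace{2ex}

Section 2 fixes notation. Theorem \ref{thm:lag} is proved in Section 3 and
Theorem \ref{thm:rigid} in Section 4; these proofs use only textbook
submanifold geometry. Section 5 treats the flow and contains the proofs of
Theorems \ref{thm:sing} and \ref{thm:counter}.

\section{Preliminaries}

All submanifolds are connected. A hyperk\"ahler manifold $M^{4n}$ carries
parallel orthogonal complex structures $J_1,J_2,J_3$ with
$J_1J_2=-J_2J_1=J_3$. The forms
$\omega_\alpha=\hin{J_\alpha\,\cdot}{\cdot}$ are closed, and we collect them
into the $\R^3$-valued form
\begin{align*}
\omega=(\omega_1,\omega_2,\omega_3).
\end{align*}
Rotating the triple $(J_1,J_2,J_3)$ by a constant element of $\mathrm{SO}(3)$
gives another such triple.

A submanifold $L^{2n}$ is \emph{hyper-Lagrangian}, with \emph{complex phase
map} $J=(\lambda_1,\lambda_2,\lambda_3):L\to\mathbb{S}^2$, if
$\sum_\alpha\mu_\alpha\omega_\alpha$ vanishes on $T_xL$ whenever
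$\mu\perp J(x)$. Equivalently,
\begin{align}\label{eq:def}
\omega(a,b)\in\R J(x)\qquad\text{for all }x\in L\text{ and }a,b\in T_xL.
\end{align}
It is \emph{complex Lagrangian} if $J$ is constant.

Let $n=1$, and let $e_1,e_2$ be a positive orthonormal frame of an oriented
surface. Since $J_1e_1,J_2e_1,J_3e_1$ is an orthonormal basis of $e_1^\perp$,
the vector
\begin{align}\label{eq:J}
J=\omega(e_1,e_2)
\end{align}
has length one and $e_2=\sum_\alpha\lambda_\alpha J_\alpha e_1$. This is the
phase of the surface. Moreover,
\begin{align}\label{eq:pure}
\omega(a,b)\in\R J\qquad\text{if $a,b$ are both tangent or both normal.}
\end{align}
To see the normal case, rotate the triple so that $e_2=J_1e_1$ at the given
point. The normal plane is then spanned by $\nu=J_2e_1$ and $J_1\nu$, and
$\omega(\nu,J_1\nu)=(1,0,0)=J$.

\section{The phase is constant in dimension greater than two}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
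Fix $p\in L$ and rotate the triple so that $J(p)=(1,0,0)$. Then $J_2$ and
$J_3$ interchange $T_pL$ and its orthogonal complement, so $J_1=J_2J_3$
preserves $T_pL$. Hence $\omega_1|_L$ has rank $2n$ near $p$. By
\eqref{eq:def}, near $p$ we have
$\omega_\alpha|_L=h_\alpha\,\omega_1|_L$ with
$h_\alpha=\lambda_\alpha/\lambda_1$. Since the forms $\omega_\alpha$ are
closed,
\begin{align*}
\dif h_\alpha\wedge\omega_1|_L=0.
\end{align*}
At a point where $\dif h_\alpha\neq0$, this would give
$\omega_1|_L=\dif h_\alpha\wedge\beta$ for some covector $\beta$, a form of
rank at most $2<2n$. So $\dif h_\alpha=0$ for each $\alpha$, and $J$ is
locally constant.
\end{proof}

\section{Self-shrinking surfaces}

Let $X:\Sigma\to\R^4$ be an oriented self-shrinking surface. As in
\cite{ColMin12}, put
\begin{align*}
\rho=e^{-\abs{X}^2/4},\qquad
\cL u=\rho^{-1}\Div(\rho\nabla u)=\Delta u-\tfrac12\dif u(X^\top).
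\end{align*}
From $\bH=-\frac12X^\bot$ and the general identities
$\nabla^\bot_YX^\bot=-\bB(Y,X^\top)$ and $\Delta\abs{X}^2=4+2\hin{\bH}{X}$,
we get
\begin{align}\label{eq:shrinker}
\nabla_Y^\bot\bH=\tfrac12\bB(Y,X^\top),\qquad \cL\abs{X}^2=4-\abs{X}^2.
\end{align}

The first lemma is a form of the Ruh-Vilms theorem for self-shrinkers (cf.\
\cite[Theorem 2.1]{DinXinYan16} and \cite[Theorem 5.2]{QiuSun19}).

\begin{lem}\label{lem:linear}
There is a real function $Q$ on $\Sigma$ such that $\cL J=QJ$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:J} gives
\begin{align}\label{eq:dJ}
\dif J(Y)=\omega\big(\bB(Y,e_1),e_2\big)+\omega\big(e_1,\bB(Y,e_2)\big).
\end{align}
Take the divergence at a point where $\nabla e_i=0$, and work modulo $\R J$.
By \eqref{eq:pure}, only the terms with one tangent and one normal argument
remain. The Codazzi equation
$\sum_k(\nabla_{e_k}\bB)(e_k,e_i)=\nabla^\bot_{e_i}\bH$ therefore gives
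\begin{align*}
\Delta J\equiv\omega\big(\nabla^\bot_{e_1}\bH,e_2\big)
+\omega\big(e_1,\nabla^\bot_{e_2}\bH\big)\pmod{\R J}.
\end{align*}
By \eqref{eq:shrinker} and \eqref{eq:dJ}, the right side is
$\frac12\dif J(X^\top)$.
\end{proof}

\begin{lem}\label{lem:arg}
Let $X$ be proper, and let $w:\Sigma\to\mathbb{C}\setminus(-\infty,0]$ be a
smooth function with $\abs{w}\leq1$ and $\cL w=Qw$, where $Q$ is real. Then
$\theta=\arg w\in(-\pi,\pi)$ is constant.
\end{lem}

\begin{proof}
Since $Q$ is real,
\begin{align*}
\Div\big(\rho\abs{w}^2\nabla\theta\big)
=\operatorname{Im}\Div(\rho\,\bar w\nabla w)
=\rho\operatorname{Im}(\bar w\,\cL w)=0.
\end{align*}
For $\varepsilon>0$, the Lipschitz function
$\eta=(1-\varepsilon\abs{X}^2)_+$ has compact support. Test the last equation
with $\eta^2\theta$, then integrate by parts and use \eqref{eq:shrinker}:
\begin{align*}
\int_\Sigma\rho\abs{w}^2\abs{\nabla(\eta\theta)}^2
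&=\int_\Sigma\rho\abs{w}^2\theta^2\abs{\nabla\eta}^2
\leq\pi^2\int_\Sigma\rho\abs{\nabla\eta}^2\\
&=\pi^2\varepsilon\int_\Sigma\rho\,\eta\,\big(4-\abs{X}^2\big)
\leq4\pi^2\varepsilon\operatorname{Area}\{\abs{X}\leq2\}.
\end{align*}
The set $\{\abs{X}\leq2\}$ is compact. As $\varepsilon\to0$ we have
$\nabla(\eta\theta)\to\nabla\theta$ pointwise, so $\nabla\theta=0$ by Fatou's
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The hypothesis says that $w=-\lambda_2+\sqrt{-1}\lambda_1$ omits
$(-\infty,0]$. By Lemmas \ref{lem:linear} and \ref{lem:arg}, $\arg w$ is
constant, so $\abs{w}$ is a constant multiple of $w$. Hence
$\abs{w}+\sqrt{-1}\lambda_3$ solves the same linear equation. It has positive
real part and modulus one, so it is constant by Lemma \ref{lem:arg}. Thus $J$
is constant.

Now $\Sigma$ is a complex curve for $\sum_\alpha\lambda_\alpha J_\alpha$, so
$\bH=0$ and $X=X^\top$. By \eqref{eq:shrinker}, $\bB(\cdot,X)=0$. Since $\bB$
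is also trace-free, it vanishes on the dense set $\{X\neq0\}$. So $\Sigma$ is
complete and totally geodesic, hence a plane.
\end{proof}

\section{Type I singularities of MCF}

Suppose that a MCF $F$ of a closed surface in a complete $4$-manifold $M$ has
a Type I singularity at $T$. Integrating the bound on $\bH$, we see that $F$
extends continuously to $\Sigma\times[0,T]$ and that, for some $c>0$,
\begin{align}\label{eq:move}
d\big(F(x,t),F(x,t')\big)\leq c\sqrt{T-t},\qquad t\leq t'\leq T.
\end{align}
In particular the flow stays in a compact set. We quote two standard facts,
which hold without any hyperk\"ahler structure (see \cite{Hui90}, and
\cite{CheLi01,Wan01} for surfaces in a $4$-manifold).
\begin{enumerate}
\item[(a)] The function $h=1+\abs{\bB}^2$ satisfies
$(\partial_t-\Delta)h\leq Ch^2$ for some constant $C>0$.
\item[(b)] Let $p\in\Sigma$, $q=F(p,T)$ and $t_k\to T$. A subsequence of the
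immersions $(T-t_k)^{-1/2}\exp_q^{-1}F(\cdot,t_k)$, pointed at $p$, converges
smoothly on compact sets to a complete connected self-shrinker in $T_qM$. This
\emph{blow-up at $p$} has finite Gaussian area, and so it is proper
\cite{CheZho13}.
\end{enumerate}

We also need a blow-up that is not flat. This is known in essence
\cite{Sto94,Whi05}. To cover immersed surfaces we include a maximum principle
proof, in the spirit of the nondegeneracy theorem of Giga-Kohn
\cite{GigKoh89}.

\begin{lem}\label{lem:nonflat}
There is a point $p\in\Sigma$ at which no blow-up is a plane.
\end{lem}

\begin{proof}
Put $u=(T-t)h$, $A=\sup u<\infty$ and $\Box=(T-t)(\partial_t-\Delta)$, so that
$\Box u\leq Cu^2-u$. As $h$ is unbounded, (a) and the maximum principle give
$\max u(\cdot,t)\geq1/C$ for every $t$. Choose $(x_j,s_j)\to(p,T)$ with
$u(x_j,s_j)\geq1/C$, and let $q=F(p,T)$.

Let $U$ be a ball about $q$ so small that, for each $y\in U$, the function
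$d(\cdot,y)^2$ is smooth on $U$ with Hessian at most $5/2$. Wherever $F\in U$,
the function $\psi=d(F,y)^2/(T-t)$ satisfies $\Box\psi\geq\psi-5$ and
$(T-t)\abs{\nabla\psi}^2\leq4\psi$. Fix an integer $m\geq2CA+1$. Then
\begin{align*}
\Box\psi^m\geq m\psi^{m-1}(\psi-4m-1)\geq(m-1)\psi^m-C_m,
\end{align*}
where $C_m$ depends only on $m$. Put $a=1/(3C)$. Choose $\delta>0$ with
$\delta C_m<2a/3$ and $\delta c^{2m}<a$, and then $R>0$ with
$\delta R^{2m}>A$. Our barrier is $v=a+\delta\psi^m$. At any point where
$u=v$ we have $a\leq u\leq A$, and hence
\begin{align}\label{eq:touch}
\Box u\leq C(u^2-a^2)+Ca^2-a\leq2CA(u-a)-\tfrac23a<\Box v.
\end{align}

Suppose that the blow-up at $p$ along $t_k$ is a plane. Fix $k$ large and put
$r=\sqrt{T-t_k}$. Then $p$ is interior to a closed disk $D\subset\Sigma$ such
that
\begin{align*}
u(\cdot,t_k)<a\ \text{ on }D,\qquad
d\big(F(\cdot,t_k),q\big)\geq(R+c+1)r\ \text{ on }\partial D,\qquad
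F\big(D\times[t_k,T]\big)\subset U.
\end{align*}
Take $j$ so large that $x_j\in D$, $s_j>t_k$, and $y=F(x_j,T)$ lies within
distance $r$ of $q$. For this $y$, \eqref{eq:move} gives $\psi\geq R^2$ on
$\partial D\times[t_k,T)$. Thus $u<v$ on the parabolic boundary of
$D\times[t_k,T)$. By \eqref{eq:touch} there is no first point of contact, so
$u<v$ throughout. But $\psi(x_j,s_j)\leq c^2$ by \eqref{eq:move}, so
$u(x_j,s_j)<2a<1/C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Suppose there is a Type I singularity. Take a blow-up along a subsequence of
$t_k$ at the point given by Lemma \ref{lem:nonflat}. The rescaled
hyperk\"ahler structures converge to the constant one on $T_qM$, and the phase
is scale invariant. So the blow-up has phase in $K\subset\V$. By Theorem
\ref{thm:rigid} it is a plane, a contradiction.
\end{proof}

The following known cases (cf.\ \cite{CheLi01,Wan01,LeuWan07,Nev07}) need a
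hypothesis only at time zero.

\begin{cor}\label{cor:initial}
For a flow as in Theorem \ref{thm:sing}, there is no Type I singularity if
$J(\Sigma_0)$ lies in an open hemisphere, or in a great circle with one point
removed.
\end{cor}

\begin{proof}
By \cite[Theorem 3.4]{LeuWan07},
$(\partial_t-\Delta)J=\abs{\dif J}^2J$ along the flow. In the first case,
rotate the triple so that $\lambda_2\leq-b<0$ initially. The maximum principle
preserves this bound. In the second case, rotate so that the circle is
$\{x_3=0\}$ and the removed point is $(0,1,0)$. Then $\lambda_3$ remains zero,
so the continuous argument of $-\lambda_2+\sqrt{-1}\lambda_1$ solves the heat
equation and stays in a compact subinterval of $(-\pi,\pi)$. In both cases
Theorem \ref{thm:sing} applies.
\end{proof}

We turn to the counterexample. It comes from a space curve that projects to a
circle in one direction and to a figure eight in another. Such curves appear
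in the work of Q.~Sun \cite{Sun24,Sun25}, who proved that every closed curve
with a one-to-one convex projection develops a Type I singularity
\cite[Theorem 1.4]{Sun25}. His theorem implies Step 2 below, for which we give
a direct argument.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: the surface.} Identify $\R^4=\R\oplus\R^3$ with the quaternions,
let $J_1,J_2,J_3$ be left multiplication by $i,j,k$, and put
$M=\R^4/(4\mathbb{Z})^4$. For small $\varepsilon>0$, let $\gamma(x,t)$,
$0\leq t<T$, be the maximal solution in $\R^3$ of
\begin{align*}
\gamma_t=\gamma_{ss},\qquad
\gamma(x,0)=(\cos x,\,-\varepsilon\sin2x,\,\sin x),
\qquad x\in\R/2\pi\mathbb{Z},
\end{align*}
where $s$ is arc length. Then $F(y,x,t)=(y,\gamma(x,t))$, with
$y\in\R/4\mathbb{Z}$, is a MCF in $M$ starting from an embedded torus, and
$\abs{\bB}$ equals the curvature $\kappa=\abs{\gamma_{ss}}$. Taking $e_1=1$
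and $e_2=\gamma_s$ in \eqref{eq:J} gives $J=\gamma_s$. At $t=0$ this is a
positive multiple of
\begin{align*}
(-\sin x,\,-2\varepsilon\cos2x,\,\cos x).
\end{align*}
Where the first entry vanishes, the second is $-2\varepsilon<0$. Hence
$J(\Sigma_0)\subset\V$.

\emph{Step 2: the singularity is of Type I.} The usual evolution equations
(see \cite{Alt91}) are
\begin{align}\label{eq:csf}
\partial_t\dif s=-\kappa^2\dif s,\qquad
(\partial_t-\partial_s^2)\kappa^2=-2\abs{\gamma_{sss}^\bot}^2+2\kappa^4.
\end{align}
Let $\ell$ be the length of $\gamma$, and put
\begin{align*}
I=\int\kappa^2\dif s,\qquad G=\int\abs{\gamma_{sss}^\bot}^2\dif s,\qquad
E=\ell I,\qquad \mu=\max\kappa^2.
\end{align*}
Then $\ell'=-I$ and $I'=-2G+\int\kappa^4\dif s$. Fenchel's theorem and the
Cauchy-Schwarz inequality give $E\geq4\pi^2$, so
$(\ell^2)'=-2E\leq-8\pi^2$. Thus $T$ is finite, $\kappa$ is unbounded, and
\begin{align}\label{eq:length}
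\ell^2\geq8\pi^2(T-t).
\end{align}

The shift $x\mapsto x+\pi/2$ acts on the initial curve as the isometry
$(z_1,z_2,z_3)\mapsto(-z_3,-z_2,z_1)$. By uniqueness this symmetry persists,
so $\kappa^2$ has period $\pi/2$ in $x$. Its oscillation therefore satisfies
\begin{align*}
\osc\kappa^2\leq\frac18\int\abs{(\kappa^2)_s}\dif s\leq\frac14\sqrt{IG}.
\end{align*}
The variance of a function is at most a quarter of its squared oscillation, so
\begin{align*}
E'=-2\ell G+\ell\int\Big(\kappa^2-\frac I\ell\Big)^2\dif s
\leq-\Big(2-\frac{E}{64}\Big)\ell G.
\end{align*}
Since $E(0)\to4\pi^2$ as $\varepsilon\to0$, we may fix $\varepsilon$ with
$E(0)<64$. Then $E<64$ and $\ell G\leq-E'$ for all $t$. By \eqref{eq:length},
$I/\ell=E/\ell^2\leq1/(T-t)$, and hence
\begin{align}\label{eq:mu}
\mu\leq\frac I\ell+\frac14\sqrt{IG}\leq\frac{2I}{\ell}+\ell G
\leq\frac{2}{T-t}-E'.
\end{align}
On the other hand, the maximum principle applied to \eqref{eq:csf} gives
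$\mu(t')^{-1}\leq\mu(t)^{-1}+2(t-t')$ for $t'\leq t$. For $t\geq T/2$, we
integrate this lower bound for $\mu(t')$ and the upper bound \eqref{eq:mu}
over $[2t-T,t]$:
\begin{align*}
\frac12\log\big(1+2(T-t)\mu(t)\big)\leq\int_{2t-T}^t\mu(t')\dif t'
\leq2\log2+64.
\end{align*}
So $(T-t)\abs{\bB}^2$ is bounded.
\end{proof}

\begin{rem}
By Theorem \ref{thm:sing}, in this example the distance from $J(\Sigma_t)$ to
$\overline{\mathbb{S}}^1_+$ tends to zero as $t\to T$. The proof of
\cite[Theorem 1.3]{QiuSun19} tries to prevent this with a strictly convex
function defined near $J(\Sigma_0)$. The maximum principle keeps $J$ in a
sublevel set of that function only while $J$ stays in the region where the
function is convex. Contrary to the Claim in that proof, the sublevel set can
reach the boundary of the region.
\end{rem}

\end{document}
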